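\documentclass[12pt]{article}
\usepackage{mathtools,amsfonts,amssymb,amsthm}
\usepackage[height=9.3in,width=6.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\mathsf{h}}
\newcommand{\ho}{\mathsf{H}}
\newcommand{\cb}{\mathsf{c}}
\newcommand{\co}{\mathsf{C}}
\newcommand{\dev}[1]{[\![#1]\!]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

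\begin{document}
\title{Fluctuations and large deviations\\ of sandpiles on random planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun and Wilson proved that the sandpile density of a large random planar map concentrates at $5/2$. We prove that it has Gaussian fluctuations of order $n^{-1/2}$, where $n$ is the number of edges. For the total amount of sand we prove a local limit theorem with variance $(\frac5{32}+\frac1{2\pi}-\frac1{\pi^2})n$, a central limit theorem conditional on the map, and a large deviation principle with an explicit rate function. The rate function is smooth, but it is not analytic at its minimum. The proofs use the enumeration of maps with a spanning forest and a subadditivity argument for hamburger-cheeseburger words.
\end{abstract}

\section{Introduction}

A recurrent sandpile on a random planar map has two sources of randomness, the map and the configuration on it. Sun and Wilson \cite{SW} averaged over the configuration to get the sandpile density of the map. They showed that its mean tends to $5/2$ per vertex and that its variance tends to zero. We find the limit law of this density, and we show that the fluctuations of the total amount of sand split into two Gaussian parts, one from each source. We also find the large deviations of the total amount of sand over its whole range.

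\subsection{Sandpiles on planar maps}

Planar maps may have loops and multiple edges, and are rooted at a corner. Let $M$ be a map with $n$ edges and $V$ vertices, and take the root vertex $s$ as the sink. A \textit{stable sandpile\/} $\sigma$ has $0\le\sigma(v)<\deg(v)$ grains at each $v\ne s$, and we set $\sigma(s)=\deg(s)$. It is \textit{recurrent\/} if it is a recurrent state of the Markov chain that adds a grain at a random vertex and topples until stable. Write $|\sigma|=\sum_v\sigma(v)$ and $\level(\sigma)=|\sigma|-n$. For recurrent sandpiles $0\le\level(\sigma)\le n-V+1$, and by Merino's theorem \cite{Mer}
\begin{equation}\label{eq:merino}
\sum_{\sigma\text{ recurrent}}y^{\level(\sigma)}=T_M(1,y)\,,
\end{equation}
where $T_M$ is the Tutte polynomial.

Let $\P_n$ be the uniform distribution on pairs $(M,\sigma)$ where $M$ has $n$ edges and $\sigma$ is recurrent. There are $\Cat_n\Cat_{n+1}\sim\frac4\pi16^nn^{-3}$ such pairs \cite{Mul}. The \textit{edge density\/} and \textit{vertex density\/} of $M$ are
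\[
\rho_e=\frac{\E_n[\,|\sigma|\mid M]}{n}\,,\qquad\qquad\rho_v=\frac{\E_n[\,|\sigma|\mid M]}{V}\,.
\]
Theorem~1.1 of \cite{SW} states that their means tend to $5/4$ and $5/2$ and that their variances are $o(1)$.

\subsection{Gaussian fluctuations}

Let $\Sigma^\circ$ be the symmetric $2\times2$ matrix with entries
\begin{equation}\label{eq:Sigma}
\Sigma^\circ_{11}=\frac5{32}+\frac1{2\pi}-\frac1{\pi^2}\approx0.2141\,,\qquad
\Sigma^\circ_{12}=\frac1{16}-\frac1{2\pi}\,,\qquad\Sigma^\circ_{22}=\frac18\,.
\end{equation}

\begin{theorem}\label{thm:density}
There is a constant $\tau^2$, with $0<8(\Sigma^\circ_{12})^2\le\tau^2<\Sigma^\circ_{11}$, such that under $\P_n$
\[
\sqrt n\Big(\rho_e-\frac54\Big)\Rightarrow N(0,\tau^2)\,,\qquad
\sqrt n\Big(\rho_v-\frac52\Big)\Rightarrow N\Big(0,\,4\tau^2+\frac{15}8+\frac{10}\pi\Big)\,,
\]
with convergence of all moments. Moreover, the conditional law of $(|\sigma|-n\rho_e)/\sqrt n$ given $M$ converges weakly, in probability, to $N(0,\Sigma^\circ_{11}-\tau^2)$.
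\end{theorem}

In particular both variances in \cite[Theorem~1.1]{SW} are asymptotic to positive multiples of $1/n$. We have no closed form for $\tau^2$. For the total amount of sand all the constants are explicit.

\begin{theorem}\label{thm:llt}
Uniformly over integers $k,m$ for which $\xi=(k-\frac n4,\,m-\frac n2)$ is $o(n^{2/3})$,
\[
\P_n[\level(\sigma)=k,\ V=m+1]\sim\frac{\exp\big(-\xi^{\mathsf T}(\Sigma^\circ)^{-1}\xi/(2n)\big)}{2\pi n\sqrt{\det\Sigma^\circ}}\,.
\]
The vector $(|\sigma|-\frac{5n}4,\,V-\frac n2)/\sqrt n$ converges to $N(0,\Sigma^\circ)$ with all moments.
\end{theorem}

\subsection{Free energy and large deviations}

Let $\N(n,k,m)$ be the number of pairs $(M,\sigma)$ with $n$ edges, level $k$, and $m+1$ vertices. For $y,w>0$ put
\[
Z_n(y,w)=\sum_{k,m}\N(n,k,m)\,y^kw^m,\qquad G(t,y,w)=\sum_{n\ge0}Z_n(y,w)\,t^n .
\]
Let $t_c(y,w)$ be the radius of convergence in $t$, and let $\Lambda(\lambda_1,\lambda_2)=-\log t_c(e^{\lambda_1},e^{\lambda_2})$ be the \textit{free energy}. Throughout, $u=y-1$.

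For $y\le1$ the free energy is given by elementary functions. For $0<\varphi<\pi/2$ let
\[
\alpha_0=\frac{\varphi-\sin\varphi\cos\varphi}\pi\,,\qquad
\beta_0=\frac{\sin\varphi\cos\varphi-\varphi\cos2\varphi}{4\pi}-\frac{\sin^4\varphi}8\,,\qquad b=\frac{\tan\varphi}{2\pi}\,.
\]
We will see that for $u\le0$, and by continuation for small $u>0$, the equations
\begin{equation}\label{eq:elementary}
w=\frac{\cos^4\varphi-4u\beta_0}{\sin^4\varphi}\,,\qquad\qquad\hat t=\frac{\sin^4\varphi}{4(1+u\alpha_0)^2}
\end{equation}
determine $\varphi$ and $\hat t$ as analytic functions of $(y,w)$.

For $y>1$ we need elliptic integrals. On $\D=\{(p,q):p,q>0,\ \sqrt p+\sqrt q<\frac12\}$, with $\eta=1-2\sqrt p\cos\theta$, $Y=\sqrt{\eta^2-4q}$ and $\langle f\rangle=\frac1\pi\int_0^\pi f\,d\theta$, define
\[
\alpha=\tfrac12\langle\eta-Y\rangle\,,\qquad\beta=\tfrac12\sqrt p\,\langle(\eta-Y)\cos\theta\rangle\,,\qquad
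\mu_\pm=\tfrac12\big\langle(1\pm\cos\theta)(\eta/Y-1)\big\rangle\,.
\]

\begin{theorem}\label{thm:free}
If $0<y\le1$ then $t_c=\hat t$. If $y>1$ then $t_c=q/(1+u\alpha)^2$, where $(p,q)$ is the unique point of $\D$ with $p-u\beta=wq$ and $u\mu_+=1$. The function $\Lambda$ is $C^\infty$ with positive definite Hessian. It is analytic off the line $y=1$ and at no point of that line.
\end{theorem}

On the triangle $\triangle=\{a,v\ge0,\ a+v\le1\}$ define $\Ent(a,v)=\inf_\lambda[\Lambda(\lambda)-a\lambda_1-v\lambda_2]$.

\begin{theorem}\label{thm:count}
We always have $\N(n,k,m)\le e^{n\Ent(a,v)}$, where $(a,v)=(k/n,m/n)$. Let $n\to\infty$ with $(a,v)$ in a compact subset of the interior of $\triangle$. Let $(\log y,\log w)$ be the point where $\nabla\Lambda=(a,v)$, and let $\Sigma$ be the Hessian there.
\begin{enumerate}
\item[(i)] If $y\le1+o(1/\log n)$, then with $\varphi$ as in \eqref{eq:elementary},
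\[
\N(n,k,m)\sim\frac{w\,b\,(1+u\alpha_0)}{2\pi v^2\cos^2\varphi\,\sqrt{\det\Sigma}}\cdot\frac{e^{n\Ent(a,v)}}{n^4\,(1-ub\log n)^2}\,.
\]
\item[(ii)] If $\liminf y>1$, then $\N(n,k,m)\sim C(y,w)\,n^{-7/2}e^{n\Ent(a,v)}$, with $C$ positive and continuous.
\end{enumerate}
\end{theorem}

These asymptotics leave out the window where $y$ decreases to $1$ but $y-1$ is not $o(1/\log n)$. The large deviation principle has no such gap. Let $I(a)=\log16-\max_v\Ent(a,v)$.

\begin{corollary}\label{cor:ldp}
Under $\P_n$, the pair $(\level(\sigma),V-1)/n$ satisfies a large deviation principle on $\triangle$ with speed $n$ and rate function $\log16-\Ent$. The function $I$ is $C^\infty$ on $(0,1)$, and analytic except at its zero $a=1/4$. If $k/n\to a$, then for some $C(a)>0$
\[
\P_n[\level(\sigma)=k]\sim C(a)\,e^{-nI(k/n)}\times
\begin{cases}n^{-1/2}(\log n)^{-2}&\text{if }0<a<\frac14,\\[2pt] 1&\text{if }\frac14<a<1.\end{cases}
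\]
Also $\P_n[\rho_e\ge1+a]\le Cn^3e^{-nI(a)}$ for $a\ge\frac14$, and the same bound holds for $\P_n[\rho_e\le1+a]$ when $a\le\frac14$.
\end{corollary}

These results can be compared with those of Bousquet-M\'elou and Courtiel \cite{BC}, who counted regular maps with a spanning forest, or dually, sandpiles on $p$-angulations. For triangulations and quadrangulations they proved that the partition function at fixed $y$ has the corrections $n^{-3}(\log n)^{-2}$, $n^{-3}$ and $n^{-5/2}$ when $y<1$, $y=1$ and $y>1$. For quadrangulations they also studied the mean level and the smoothness of the transition. The discovery of this transition is theirs, and our equations in Section~\ref{sec:forests} come from their method; see \cite{Cou} for other degree constraints and \cite{CS,BCS} for matrix model treatments. For general maps, Bernardi and Bousquet-M\'elou \cite{BB} found a differential system for the Potts generating function, which contains $G$ as a limit.

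We know of no earlier limit law for the level or the density under $\P_n$. There are two difficulties. The uniform sandpile sits exactly at the transition, so its limit law needs estimates that are uniform across $y=1$. And $\rho_e$ is a ratio of two counts on the same map, so $G$ does not determine its variance.

\bigskip
In Section~\ref{sec:forests} we locate the singularity of $G$ and prove Theorem~\ref{thm:free}. In Section~\ref{sec:enum} we extract coefficients, and prove Theorems~\ref{thm:count} and~\ref{thm:llt} and Corollary~\ref{cor:ldp}. In Section~\ref{sec:words} we turn to words and show that conditional expectations of the level are nearly additive. We prove Theorem~\ref{thm:density} in Section~\ref{sec:density}. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Sandpiles, spanning forests, and the Tutte polynomial}\label{sec:forests}

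\subsection{The generating function}

Put $x=t$ and $z=tw$, so that in $xzG$ the variable $x$ marks faces and $z$ marks vertices. Let
\[
U(\xi)=\tfrac12\Big(1-\xi-\sqrt{(1-\xi)^2-4x}\Big)=\sum_{j\ge0}\Cat_j\,\frac{x^{j+1}}{(1-\xi)^{2j+1}}\,.
\]
The next statement is the analogue of \cite[Theorem~3.1]{BC} for general maps, and has the same proof.

\begin{proposition}
Let $R,S$ be the power series in $x,z$ defined by
\begin{equation}\label{eq:RS}
R=z+u\,[\zeta^{-1}]\,U(\zeta+S+R/\zeta)\,,\qquad S=u\,[\zeta^0]\,U(\zeta+S+R/\zeta)\,.
\end{equation}
Then $\partial_z(xzG)=S/u$.
\end{proposition}

\begin{proof}
We use a formula of Bouttier and Guitter \cite{BG}, in the form quoted in \cite[Section~3.1]{BC}. Count rooted planar maps with weight $z$ per face, $g_i$ per non-root vertex of degree $i$, and $h_i$ for a root vertex of degree $i$. The $z$-derivative of their generating function is $\sum_ih_i[\zeta^0]P^i$, where $P=\zeta+S+R/\zeta$ and
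\[
R=z+\sum_ig_i[\zeta^{-1}]P^{i-1},\qquad S=\sum_ig_i[\zeta^0]P^{i-1}.
\]
The term $i=0$ accounts for the map without edges.

By duality, $T_M(1,1+u)$ counts spanning forests of the dual map with weight $u$ per non-root tree. Contract each tree to a vertex. There are $\Cat_j\binom{2j+i}{i}$ corner-rooted plane trees with $j$ edges and $i$ dangling half-edges. This is also the number of those with $i+1$ dangling half-edges, rooted at one of them. So by \eqref{eq:merino}, $xzG$ is the series above with $\sum_ih_i\xi^i=U(\xi)$ and $g_{i+1}=uh_i$.
\end{proof}

For $R>0$ we have $[\zeta^0]U=\langle U\rangle$ and $[\zeta^{-1}]U=\sqrt R\langle U\cos\theta\rangle$, with $U$ evaluated at $S+2\sqrt R\cos\theta$ inside the averages. Set $p=R/(1-S)^2$ and $q=x/(1-S)^2$. Then \eqref{eq:RS} becomes $1-S=1/(1+u\alpha)$ together with
\begin{equation}\label{eq:pq}
t=\frac q{(1+u\alpha)^2}\,,\qquad\qquad w=\frac{p-u\beta}q\,.
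\end{equation}
The functions $\alpha,\beta$ are continuous on $\overline\D$, with $0\le\alpha\le\frac12$ and $\beta\ge0$, and $\beta=0$ when $p=0$. On $\D$ we have $\mu_\pm=\langle(1\pm\cos\theta)U'\rangle$ and $0<\mu_-<\mu_+$.

Integration by parts gives $\langle U\cos\theta\rangle=2\sqrt R\langle U'\sin^2\theta\rangle$. Hence the Jacobian matrix of the right side of \eqref{eq:RS} with respect to $(R,S)$ is
\[
u\begin{pmatrix}\langle U'\rangle&\sqrt R\langle U'\cos\theta\rangle\\ \langle U'\cos\theta\rangle/\sqrt R&\langle U'\rangle\end{pmatrix},
\]
with eigenvalues $u\mu_\pm$. Write $J_\pm=1-u\mu_\pm$. Differentiating \eqref{eq:RS} at fixed $x$ gives $J_\pm\,\partial_z(2\sqrt R\pm S)=1/\sqrt R$. Therefore
\begin{equation}\label{eq:Q}
Q:=\partial_z^2(xzG)=\sum_{n,k,m}m(m+1)\N(n,k,m)\,t^ny^kw^{m-1}
=\frac{1+u\alpha}{2\sqrt p}\Big(\frac{\mu_+}{J_+}-\frac{\mu_-}{J_-}\Big).
\end{equation}
Adding a pendant edge shows that $[t^n]Q\ge Z_{n-1}$, so $Q$ also has radius of convergence $t_c$.

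\subsection{Decomposition into blocks}

Trees, bouquets of loops, and bundles of parallel edges give lower bounds for $Z_n$, and $k+m\le n$ gives an upper bound. Together they show that
\begin{equation}\label{eq:crude}
0\le\Lambda(\lambda)-\max(0,\lambda_1,\lambda_2)\le\log16\,.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $(y_0,w_0)$ range over a compact subset of $(0,\infty)^2$, and let $t_c=t_c(y_0,w_0)$.
\begin{enumerate}
\item[(a)] $G(t_c,y_0,w_0)\le2$. In particular $Z_n(y_0,w_0)\le t_c^{-n}$.
\item[(b)] $\Lambda$ is strongly convex on compact sets.
\item[(c)] If $t_c/2\le t_0<t_c$ and $\vartheta\in[-\pi,\pi]^3$, then $G$ extends holomorphically, with $|G|\le2$, to the polydisc of radius $c|\vartheta|^4$ about $(t_0e^{i\vartheta_0},y_0e^{i\vartheta_1},w_0e^{i\vartheta_2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rooted map consists of its root block with a map inserted in each corner \cite{Tut}, and $T_M$ is multiplicative over blocks. So
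\[
G=B(tG^2,y,w)\,,\qquad B(X,y,w)=1+X(y+w)+X^2w(1+y)+\cdots,
\]
where $B$ has nonnegative coefficients, and its monomials $X^ny^kw^m$ have $k+m\le n$. The exponents of $1,Xy,Xw,X^2w$ generate $\mathbb Z^3$, and the corresponding monomials also occur in $G$.

(a) For $0<t<t_c$ and $X=tG^2$, the identity $G'=B'(X)(G^2+2tGG')$ gives $2XB'(X)<B(X)$. Since $XB'\ge B-1$, we get $G<2$. Let $t\uparrow t_c$, and write $G_c$ and $X_c$ for the limits. Then $G_c\le2$ and $2t_cG_cB'(X_c)\le1$.

(b) If $B(X)<\infty$ and $t=X/B(X)^2$, then $B(X)$ is a fixed point of $g\mapsto B(tg^2)$. Iterating this map from $1$ shows that $G(t)\le B(X)$, so $t\le t_c$. Equality holds at $X_c$. Thus
\[
\Lambda(\lambda)=\min_{\lambda_0}\big[2\log B(e^{\lambda_0},e^{\lambda_1},e^{\lambda_2})-\lambda_0\big].
\]
Join the minimizing points for $\lambda$ and $\lambda'$ by a segment in $\mathbb R^3$. The segment stays in a bounded set, and $B\le2$ on it by convexity. The second derivative of $\log B$ along it is a variance, for a distribution which gives mass at least $c$ to each of four affinely independent points. Hence $\Lambda(\frac{\lambda+\lambda'}2)\le\frac12(\Lambda(\lambda)+\Lambda(\lambda'))-c|\lambda-\lambda'|^2$.

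(c) Let $g_0$ be the value of $G$ at the center. The phases of the four monomials above give $|g_0|\le(1-3\kappa)G_c$ with $\kappa=c|\vartheta|^2$. Let $(t,y,w)$ be within $c'\kappa^2$ of the center, with $c'$ small, and consider $g\mapsto B(tg^2,y,w)$ on the disc $|g-g_0|\le\kappa G_c$. Comparing term by term with $2t_cG_cB'(X_c)\le1$, and using $k+m\le n$, we see that this map has derivative at most $1-\kappa$ in modulus and moves $g_0$ by at most $\kappa^2G_c$. So it is a contraction of the disc. Its fixed point is holomorphic in $(t,y,w)$ and equals $G$ near the center.
\end{proof}

\subsection{The critical point}

We use the coordinates $2\sqrt p=(1-\delta)\cos^2\varphi$ and $2\sqrt q=(1-\delta)\sin^2\varphi$ on $\D$. By \textit{the arc\/} we mean the part $\delta=0$, $0<\varphi<\pi/2$ of its boundary.

\begin{lemma}\label{lem:arc}
Near a point of the arc, each of $\alpha,\beta,\mu_-$ has the form $f+g\,\delta\log\delta$, and $\mu_+$ has the form $f-g\log\delta$, with $f,g$ holomorphic in $(\delta,\varphi)$. On the arc, $g>0$ for $\alpha$ and $\beta$, and $g=b$ for $\mu_+$. Moreover $\alpha=\alpha_0$ and $\beta=\beta_0$ there.
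\end{lemma}

\begin{proof}
With $\nu=2p^{1/4}\sin(\theta/2)$ we have $Y^2=(\delta+\nu^2)(\delta+\nu^2+4\sqrt q)$. So each of the four functions is a holomorphic term plus an integral $\int_{-\nu_0}^{\nu_0}h(\nu)(\delta+\nu^2)^{-1/2}d\nu$, where $\nu_0$ is small and fixed and $h$ is holomorphic in $(\nu,\delta,\varphi)$. Substitute $\nu=(\zeta-\delta/\zeta)/2$ and expand $h=\sum h_{ij}\zeta^i(\delta/\zeta)^j$. The integral becomes $\int h\,d\zeta/\zeta$ from $\delta/\zeta_0$ to $\zeta_0=\nu_0+\sqrt{\nu_0^2+\delta}$. Termwise integration gives a holomorphic function minus $\log\delta\,\sum_ih_{ii}\delta^i$.

For $\mu_+$ we have $h(0)=(q/p)^{1/4}/(2\pi)=b$ at $\delta=0$. For $\mu_-$ the function $h$ has a factor $\nu^2$. For $\alpha$ and $\beta$ it is $\delta+\nu^2=(\zeta+\delta/\zeta)^2/4$ times a function that is negative at $\nu=0$. This gives the stated forms.

On the arc $Y=2\cos\varphi\sin(\theta/2)\sqrt{1-\xi^2}$ with $\xi=\cos\varphi\cos(\theta/2)$. Thus
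\[
\langle Y\rangle=\frac4\pi\int_0^{\cos\varphi}\!\sqrt{1-\xi^2}\,d\xi\,,\qquad
\langle Y\cos\theta\rangle=\frac4\pi\int_0^{\cos\varphi}\!\Big(\frac{2\xi^2}{\cos^2\varphi}-1\Big)\sqrt{1-\xi^2}\,d\xi\,,
\]
and evaluating these gives $\alpha_0$ and $\beta_0$.
\end{proof}

So on the arc, \eqref{eq:pq} reduces to \eqref{eq:elementary}. We have $\alpha_0'>0$, $\beta_0(\pi/2)=0$, and
\[
\frac d{d\varphi}\,\frac{\beta_0}{\sin^4\varphi}=\frac{\cos^2\varphi\,(\varphi\cos\varphi-\sin\varphi)}{\pi\sin^5\varphi}<0\,.
\]
Hence for $-1<u\le0$ the value of $w$ in \eqref{eq:elementary} decreases from $\infty$ to $0$ with $\partial_\varphi w<0$, while $\partial_\varphi\hat t>0$. This justifies the definition of $\hat t(y,w)$.

\begin{lemma}\label{lem:local}
Let $(u,w)$ lie in a small complex neighborhood of a point of $(-1,0]\times(0,\infty)$. Let $\delta=e^{-\ell}$, with $\re\ell$ large and $|\im\ell|\le\re\ell$. The second equation in \eqref{eq:pq} has a unique solution $\varphi$ near that of \eqref{eq:elementary}. It is holomorphic in $(\ell,u,w)$, and along it
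\begin{equation}\label{eq:local}
\log(\hat t/t)=e^{-\ell}\big(\kappa_1-u\kappa_2\ell+O(\ell^2e^{-\ell})\big)\,,\qquad
\mu_+=b\ell+b_0+O(\ell^2e^{-\ell})\,,
\end{equation}
while $p,\alpha,\mu_-$ are within $O(\ell e^{-\ell})$ of their values on the arc. Here $\kappa_1,\kappa_2,b,b_0$ are holomorphic in $(u,w)$, with $\kappa_1=2$ when $u=0$, and $\kappa_2>0$ when $(u,w)$ is real.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arc}, the right sides of \eqref{eq:pq} are holomorphic functions of $\delta$, $\varphi$, $u$ and $\chi=u\delta\log\delta$. Treat $\chi$ as an independent variable. Since $\partial_\varphi w<0$, we can solve for $\varphi$, and Taylor expansion in $(\delta,\chi)$ gives the estimates. When $u=0$ we have $t=(1-\delta)^2\hat t$, so $\kappa_1=2$. At fixed $\varphi$, both $t$ and $w$ have negative $\chi$-derivative, because $g>0$ for $\alpha$ and $\beta$. So at fixed $w$, both $\varphi$ and $t$ have negative $\chi$-derivative. This means that $\kappa_2>0$.
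\end{proof}

Fix $y,w>0$. A \textit{solution at $t$} is a point of $\D$ that satisfies \eqref{eq:pq}. It is \textit{regular\/} if $J_+>0$, and then $J_->0$ too.

\begin{proposition}\label{prop:critical}
For $0<t<t_c$ there is exactly one regular solution, and \eqref{eq:Q} holds at it. If $u\le0$ then $t_c=\hat t$. If $u>0$, then every solution has $t\le t_c$, exactly one solution has $J_+=0$, and that one has $t=t_c$.
\end{proposition}

\begin{proof}
For small $t$ the series $R,S$ give a regular solution. Continue it by the implicit function theorem for as long as it stays regular, up to $t_*\le1$. By Pringsheim's theorem for $Q$ we have $t_c\ge t_*$, and \eqref{eq:Q} holds for $t<t_*$. A limit of solutions at a positive value of $t$ has $q>0$. It also has $p>0$, since $p-u\beta=wq$. So a branch of solutions can end only on the arc or where $J_+=0$.

Suppose $u\le0$. Then $J_+\ge1$, so the branch ends on the arc and $t_*=\hat t$. If $u=0$ then $Q\to\infty$. If $u<0$, then by Lemma~\ref{lem:local} the distance from $Q$ to its limit has order $1/\ell$, while $t_*-t=O(\ell e^{-\ell})$. In both cases $t_*$ is a singularity, so $t_c=\hat t$. Any solution at $t<\hat t$ can be continued downward to $t=0$, since the arc is met only at $\hat t$. It tends to $(0,0)$ because $q\le t$ and $p\le wq$. So it is the series solution.

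Suppose $u>0$. Since $\mu_+\to\infty$ at the arc, the branch ends in $\D$ with $J_+=0$. Thus $Q\to\infty$ and $t_c=t_*$. Write \eqref{eq:RS} as $\mathbf v=\Psi(\mathbf v)$ with $\mathbf v=(R,S)$. Now $\Psi$ has nonnegative coefficients, so the series solution $\mathbf v$ is the limit of the iterates of $0$. Any solution $\mathbf v'$ at $t$ therefore satisfies $\mathbf v'\ge\mathbf v$, which forces $t\le t_c$. If $\mathbf v'\ne\mathbf v$, then strict convexity gives $\mathbf v'-\mathbf v<\Psi'(\mathbf v')(\mathbf v'-\mathbf v)$ in both coordinates. So the Perron eigenvalue $u\mu_+$ of $\Psi'(\mathbf v')$ exceeds $1$, and $J_+<0$ at $\mathbf v'$.
\end{proof}

For $u>0$ the system \eqref{eq:RS} is nonlinear and strongly connected, has nonnegative coefficients, and reaches spectral radius $1$ inside its domain of convergence. For such a system \cite[Theorem~2.33]{Drm}, $t_c$ is holomorphic in the parameters, and near the critical point each unknown has the form $f-g\sqrt{1-t/t_c}$, with $f,g$ holomorphic in $(t,y,w)$ and $g>0$ at real points. Since $\mu_+$ is a series in $x,S,\sqrt R$ with nonnegative coefficients, $J_+$ vanishes to exact order $\sqrt{1-t/t_c}$. So, locally uniformly in complex $(y,w)$,
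\begin{equation}\label{eq:sqrt}
wQ=C_0(y,w)\,\eps^{-1/2}\big(1+O(\sqrt\eps)\big)\,,\qquad\eps=\log(t_c/t)\,,
\end{equation}
where $C_0$ is holomorphic and is positive at real points.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The formulas and the analyticity for $y\ne1$ have been shown. Take $u$ small with $|\arg u|\le\pi/8$, and $w$ near a positive number. By \eqref{eq:local}, the equation $u\mu_+=1$ reads $\ell=1/(ub)-b_0/b+O(\ell^2e^{-\ell})$. By contraction it has a solution $\ell=1/(ub)+O(1)$ that is holomorphic in $(u,w)$. For real parameters this is the critical point, by Proposition~\ref{prop:critical}. So $\log(\hat t/t_c)$ extends holomorphically to this sector, where it is $O(e^{-c/|u|})$. By Cauchy's estimates,
\begin{equation}\label{eq:flat}
\log(\hat t/t_c)\text{ and each of its derivatives is }O(e^{-c/u})\text{ as }u\downarrow0 .
\end{equation}
Hence $\Lambda$ is $C^\infty$, and its Hessian is positive definite by Lemma~\ref{lem:blocks}(b).

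For fixed small $u>0$ and very large real $\ell$, \eqref{eq:local} gives a solution with $t>\hat t$. Hence $t_c>\hat t$ for small $u>0$, whereas $t_c=\hat t$ for $u\le0$. Since $\hat t$ is analytic across $y=1$, the function $t_c$ is not analytic there, even at fixed $w$.
\end{proof}

\section{Asymptotic enumeration of sandpiles}\label{sec:enum}

By Theorem~\ref{thm:free} and \eqref{eq:crude}, $\nabla\Lambda$ is a diffeomorphism from $\mathbb R^2$ onto the interior of $\triangle$. There $\Ent$ is smooth with Hessian $-\Sigma^{-1}$. It is continuous on all of $\triangle$, being finite, concave and upper semicontinuous on a polygon.

We extract coefficients by Fourier inversion on a torus just inside the domain of convergence. Differentiating many times makes the singularity dominate the integral.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bound follows from Lemma~\ref{lem:blocks}(a). For the asymptotics, write $(y_0,w_0)$ for the parameters attached to $(k/n,m/n)$, and $u_0=y_0-1$. Passing to a subsequence, we may assume that they converge. Let $t_0=t_c(y_0,w_0)e^{-1/n}$, $D=t\partial_t$ and $j=20$. Then
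\begin{equation}\label{eq:fourier}
\frac{n^jm(m+1)\N(n,k,m)}{e^{1+n\Ent(a,v)}}=\int_{[-\pi,\pi]^3}D^j(wQ)(t_0e^{i\vartheta_0},y_0e^{i\vartheta_1},w_0e^{i\vartheta_2})\,e^{-is}\,\frac{d\vartheta}{(2\pi)^3}\,,
\end{equation}
where $s=n\vartheta_0+k\vartheta_1+m\vartheta_2$. Since $wQ=w\partial_w(w\partial_w+1)G$, Lemma~\ref{lem:blocks}(c) and Cauchy's estimates show that the region $|\vartheta|\ge n^{-1/5}$ contributes $O(n^{4(j+2)/5})=O(n^{17.6})$.

Now let $|\vartheta|\le n^{-1/5}$. Put $\eps=\log(\hat t/t)$ in case (i) and $\eps=\log(t_c/t)$ in case (ii), using the holomorphic extensions in $(y,w)$. Let $\xi=\sqrt n(\vartheta_1,\vartheta_2)$. Taylor expansion, with \eqref{eq:flat} when $u_0>0$ in case (i), gives
\begin{equation}\label{eq:eps}
n\eps=1-is+\tfrac12\xi^{\mathsf T}\Sigma\xi+O(|\xi|^3/\sqrt n)+o(1)\,.
\end{equation}
Hence $\re\eps\ge1/(2n)$ and $|n\eps|\ge c(1+|s|+|\xi|^2)$. Also $|\eps|=O(n^{-1/5})$.

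Let $\Omega$ be the region $1/(4n)\le|\eps|\le n^{-1/6}$, $|\arg\eps|\le3\pi/4$. We claim that for $(y,w)$ within $O(n^{-1/5})$ of $(y_0,w_0)$, there is a bounded holomorphic function $\Xi_n$ on $\Omega$, which tends to $1$ uniformly when $n\eps$ stays bounded, such that near our region of integration
\begin{equation}\label{eq:claim}
D(wQ)=K_n\,\eps^{-\gamma}\,\Xi_n\,.
\end{equation}
In case (ii) this is \eqref{eq:sqrt}, with $\gamma=3/2$ and $K_n=C_0(y_0,w_0)/2$. In case (i) we will prove it with
\[
\gamma=1\,,\qquad K_n=\frac{w_0\,b\,(1+u_0\alpha_0)}{\cos^2\varphi\,(1-u_0b\log n)^2}\,,
\]
where $\varphi$ and the constants of Lemma~\ref{lem:local} are evaluated at $(u_0,w_0)$.

Write \eqref{eq:local} as $\eps=e^{-\ell}E(\ell)$, and consider the rectangle $\frac18\log n\le\re\ell\le2\log n$, $|\im\ell|\le4$. Since $u=u_0+O(n^{-1/5})$ and $u_0\le o(1/\log n)$, on this rectangle
\[
E\sim\kappa_1-u_0\kappa_2\re\ell\,,\qquad J_+\sim1-u_0b\re\ell\,,\qquad E'/E=o(1)\,.
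\]
The first two right sides are positive and of order $1+|u_0|\log n$. So for $\eps\in\Omega$ the map $\ell\mapsto-\log\eps+\log E(\ell)$ is a contraction of the rectangle. Its fixed point $\ell=-\log\eps+O(\log\log n)$ is holomorphic in $(\eps,y,w)$.

At real points near $(t_0,y_0,w_0)$ this gives a regular solution, so \eqref{eq:Q} holds there by Proposition~\ref{prop:critical}. By analytic continuation it holds near the whole region $|\vartheta|\le n^{-1/5}$, which is connected and lies inside the domain of convergence. Lemma~\ref{lem:local} now gives
\[
D=-\partial_\eps=\frac{1+o(1)}\eps\,\partial_\ell\,,\qquad\partial_\ell Q\sim\frac{b\,(1+u_0\alpha_0)}{\cos^2\varphi\;J_+^2}\,.
\]
Finally $J_+$ is comparable to $1-u_0b\log n$ on $\Omega$, and asymptotic to it when $n\eps$ is bounded. This proves \eqref{eq:claim}.

Cauchy's estimates on discs of radius $|\eps|/3$ turn \eqref{eq:claim} into
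\[
D^j(wQ)=K_n\,\frac{\Gamma(\gamma+j-1)}{\Gamma(\gamma)}\,\eps^{1-\gamma-j}\,\widetilde\Xi_n\,,
\]
where $\widetilde\Xi_n$ is bounded and tends to $1$ for fixed $(s,\xi)$. We change variables in \eqref{eq:fourier}, with $d\vartheta=n^{-2}ds\,d\xi$, and use \eqref{eq:eps} and dominated convergence. Since $\frac1{2\pi}\int(A-is)^{-r}e^{-is}ds=e^{-A}/\Gamma(r)$ for $A>0$ and $r>1$, the region $|\vartheta|\le n^{-1/5}$ contributes
\[
(1+o(1))\,\frac{K_n\,n^{\gamma+j-3}}{2\pi e\,\Gamma(\gamma)\sqrt{\det\Sigma}}\,.
\]
This is at least $cn^{18}/\log^2n$, so the other region is negligible. Dividing by $n^jm(m+1)\sim v^2n^{j+2}$ gives both formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
We expand $\Lambda$ at the origin, where by \eqref{eq:flat} we may use $\hat t$. With $d=-\cos2\varphi$, the equations \eqref{eq:elementary} read
\[
w(1+d)^2=(1-d)^2-16u\beta_0\,,\qquad-\log\hat t=\log16+2\log(1+u\alpha_0)-2\log(1+d)\,,
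\]
and $\alpha_0=\frac14-\frac1{2\pi}+\frac d{2\pi}+O(d^2)$, $4\beta_0=\frac1{2\pi}-\frac18+O(d^2)$. When $w=1$ we have $d=-4u\beta_0$, so
\[
\Lambda=\log16+\frac u4+\Big(\frac1{4\pi}-\frac1{2\pi^2}-\frac3{64}\Big)u^2+O(u^3)\,,\qquad u=e^{\lambda_1}-1\,.
\]
When $u=0$ we have $d=-\tanh(\lambda_2/4)$, $\Lambda=2\log(2+2\sqrt w)$, and $\partial_u\Lambda=2\alpha_0+8\beta_0/(1-d)$. It follows that $\nabla\Lambda(0)=(\frac14,\frac12)$ and that the Hessian is $\Sigma^\circ$.

For $\xi=o(n^{2/3})$ we have $y-1=o(n^{-1/3})$, so Theorem~\ref{thm:count}(i) applies. Its prefactor tends to $\frac4\pi(2\pi\sqrt{\det\Sigma^\circ})^{-1}$. Expanding $\Ent$ to second order and dividing by $\frac4\pi16^nn^{-3}$ gives the local limit theorem. By the upper bound in Theorem~\ref{thm:count} and concavity, $|\xi|>\sqrt n\log n$ has probability $O(e^{-c\log^2n})$. So all moments converge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ldp}]
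The upper bound in Theorem~\ref{thm:count} gives the large deviation upper bound. Its asymptotics give the lower bound at interior points with $y\ne1$. These are dense and $\Ent$ is continuous, so the lower bound holds everywhere.

The function $I$ is the Legendre transform of $\Lambda(\cdot,0)-\log16$, so its regularity follows from Theorem~\ref{thm:free} and its proof. The maximum of $\Ent(a,\cdot)$ is attained where $w=1$, and there $y-1$ has the sign of $a-\frac14$. Sum Theorem~\ref{thm:count} over $m$. Terms more than $\sqrt n\log n$ away from the maximum are negligible by the upper bound, and the others form a Gaussian sum, which contributes a factor of order $\sqrt n$. This gives the asymptotics.

Finally, Jensen's inequality and Lemma~\ref{lem:blocks}(a) give
\[
\E_ne^{\lambda n(\rho_e-1)}\le\E_ne^{\lambda\level(\sigma)}\le Cn^316^{-n}e^{n\Lambda(\lambda,0)},
\]
and the bounds for $\rho_e$ follow from Markov's inequality.
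\end{proof}

\section{Hamburger-cheeseburger words and their cells}\label{sec:words}

\subsection{The level as a function of a word}

Let $T$ be a spanning tree of $M$. The \textit{tour\/} of $T$ starts at the root corner, follows the edges of $T$, and crosses the other edges. At the first and second visits to an edge, write $\hb$ and $\ho$ if it is in $T$, and $\cb$ and $\co$ otherwise. This is Mullin's bijection \cite{Mul}, in the language of Sheffield \cite{She}.

In any word on these four letters, match $\hb$ with $\ho$ and $\cb$ with $\co$ as two independent kinds of parentheses. The pairs $(M,T)$ correspond to the \textit{perfect\/} words, those with no unmatched letter. We also view a word as a walk in $\mathbb Z^2$, in which $\hb,\ho,\cb,\co$ are the steps $e_1,-e_1,e_2,-e_2$.

Call a matched pair $\cb\cdots\co$ \textit{active\/} if the subword between its letters has no unmatched $\ho$, and let $A(W)$ be the number of active pairs in $W$. In a perfect word, a pair is active exactly when its edge is the first edge of its fundamental cycle that the tour visits. Bernardi \cite{Ber} proved that $\sum_Ty^{A}=T_M(1,y)$; see \cite{GKMW} for more on activity in words. So by \eqref{eq:merino}, $(M,\level(\sigma))$ has the same law as $(M,A(W))$ for a uniformly random perfect word $W$ of length $2n$. From now on $\P_n$ denotes the law of this word. We have $\rho_e=1+\E_n[A\mid M]/n$.

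We write $\E$ and $\sd$ for the mean and standard deviation when $W$ has i.i.d.\ uniform letters. Let $\pi_j(a)$ be the probability that a $j$-step walk from the origin stays in the quadrant $\mathbb Z_{\ge0}^2$ and ends at $a$. When $a_1+a_2\equiv j\pmod 2$, by \cite{GKS},
\begin{equation}\label{eq:GKS}
\begin{split}
\pi_j(a)&=\frac{(a_1+1)(a_2+1)}{4^j(j+1)(j+2)}\binom{j+2}{\frac{j+a_1-a_2+2}2}\binom{j+2}{\frac{j+a_1+a_2+4}2}\\
&\le\frac{C(a_1+1)(a_2+1)}{(j+1)^3}\,e^{-c|a|^2/(j+1)}\,.
\end{split}
\end{equation}

Let $A_r$ count the active pairs whose letters are at distance at most $r$. For a function $X$ of words, cut $W$ into consecutive segments of length $r$, the last possibly shorter, and let $X^{(r)}(W)$ be the sum of $X$ over these segments. Let $K(W)$ be the number of suffixes of $W$, including the empty one, with no unmatched $\ho$ or $\co$. If an active pair has its $\cb$ in $W_1$ and its $\co$ in $W_2$, then the suffix of $W_1$ after the $\cb$ is of this kind. So for $X=A$, $A_r$ or $A-A_r$,
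\begin{equation}\label{eq:defect}
0\le X(W_1W_2)-X(W_1)-X(W_2)\le K(W_1)\,.
\end{equation}

\begin{lemma}\label{lem:additive}
Let $\eps_r=Cr^{-1/2}\log(r+1)$. For i.i.d.\ words of length $N\ge1$,
\begin{gather*}
\E K^2\le C\log^2(N+1)\,,\qquad\sd(A)\le C\sqrt N\,,\\
\sd(A-A^{(r)})\le\eps_r\sqrt N\,,\qquad\sd(A-A_r)\le2\eps_r\sqrt N\,.
\end{gather*}
\end{lemma}

\begin{proof}
The suffix of length $j$ is counted by $K$ with probability $p_j=\sum_a\pi_j(a)\le C/(j+1)$. If the suffixes of lengths $j\le j'$ are both counted, then the first $j'-j$ letters of the longer one also stay in the quadrant. This has probability at most $p_jp_{j'-j}$, which gives the bound for $K$.

Now merge the segments in pairs, then merge the results in pairs, and so on. In round $i\ge0$ there are at most $N/(2^ir)$ merges, and their errors in \eqref{eq:defect} are independent. So for $X=A$ or $A_r$,
\[
\sd(X-X^{(r)})\le C\sum_{i\ge0}\sqrt{N/(2^ir)}\,\log(2^ir+1)\le\eps_r\sqrt N\,.
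\]
Taking $r=1$ bounds $\sd(A)$. The last bound follows because $A=A_r$ on each segment.
\end{proof}

\subsection{Cells}

The \textit{cell\/} of a word is the piece of map that it encodes, with the tree forgotten in the interior. To define it for a word of length $N$, take \textit{corners\/} $0,\dots,N$. Draw an arrow from $i-1$ to $i$ for the $i$th letter, except that if this letter is an $\hb$ or $\ho$ matched with the $j$th letter, the arrow goes from $i-1$ to $j$. Pair the arrows of matched letters. Label each other arrow by its letter and its rank among the unmatched letters of that kind. Mark the corners $0$ and $N$. The cell is this structure up to isomorphism, so the numbering of the corners and the letters of the paired arrows are forgotten. Cells have two basic properties.
\begin{enumerate}
\item The cells of $W_1$ and $W_2$ determine the cell of $W_1W_2$. We identify the last corner of one with the first corner of the other, pair the newly matched arrows using the ranks, and exchange the heads in each new $\hb\ho$ pair.
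\item The cell of a perfect word determines the rooted map $M$. After identifying the two marked corners, the arrows are the half-edges, each leading from a corner to the next corner around the same vertex, and the pairs are the edges.
\end{enumerate}

For i.i.d.\ words of length $N$, let $g(W)=\E[A\mid\text{cell of }W]$ and $\upsilon(N)=\E(A-g)^2$.

\begin{lemma}\label{lem:cells}
The ratio $\upsilon(N)/N$ converges to some $\upsilon_\infty>0$, and
\[
\lim_{r\to\infty}\limsup_{N\to\infty}N^{-1/2}\sd(g-g^{(r)})=0\,.
\]
\end{lemma}

\begin{proof}
Let $\tilde g$ be the conditional expectation of $A$ given the cells of all the segments of length $r$. The conditional expectation of $A^{(r)}$ is $g^{(r)}$, so Lemma~\ref{lem:additive} gives
\[
\sd(\tilde g-g^{(r)})\le\eps_r\sqrt N\,,\qquad\|A-\tilde g\|_2\ge\sqrt{\lfloor N/r\rfloor\upsilon(r)}-\eps_r\sqrt N\,.
\]
The cells of the segments determine the cell of $W$, so
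\[
\upsilon(N)=\|A-\tilde g\|_2^2+\|\tilde g-g\|_2^2\,.
\]
Hence $\liminf_N\sqrt{\upsilon(N)/N}\ge\sqrt{\upsilon(r)/r}-\eps_r$ for every $r$. Since $\upsilon(N)\le CN$, the ratio $\upsilon(N)/N$ converges. The same identity then shows that $\limsup_N\|\tilde g-g\|_2^2/N$ tends to $0$ as $r\to\infty$, which proves the second claim.

The words $\hb\cb\ho\co$ and $\cb\hb\co\ho$ have the same cell, and replacing the first by the second inside any word increases $A$ by one. Cut $W$ into segments of length $4$, and condition on everything except which of these two words occurs in the segments that equal one of them. This gives $\upsilon(N)\ge\lfloor N/4\rfloor/512$.
\end{proof}

\subsection{From i.i.d.\ words to perfect words}

Fix $0<\eps<1/2$, and write a perfect word of length $2n$ as $W=W_-W_0W_+$, where $W_\pm$ have length $\lfloor\eps n\rfloor$. We measure fluctuations by the seminorm $\dev X=\E_n|X-\E_nX|$. It is at most $2\E_n|X-x|$ for any constant $x$, and conditional expectation does not increase it.

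\begin{lemma}\label{lem:transfer}
Under $\P_n$ the following hold, with $C$ independent of $\eps$.
\begin{enumerate}
\item[(a)] The law of $W_0$ has a density with respect to the i.i.d.\ law that is bounded in terms of $\eps$. It equals $\Phi_\eps(\omega)+o(1)$ locally uniformly in $\omega$, where $\omega$ lists the displacement and the coordinate minima of the walk $W_0$, divided by $\sqrt n$, and $\Phi_\eps$ is bounded and continuous.
\item[(b)] The expected number of unmatched letters in each of $W_-,W_0,W_+$ is at most $C\sqrt{\eps n}$.
\item[(c)] Suppose $\sd(X)\le\kappa\sqrt N$ for i.i.d.\ words of every length $N$, and
\[|X(W_1W_2)-X(W_1)-X(W_2)|\le K(W_1)+r\,.\]
Then $\dev{X(W')}\le C\kappa\sqrt{|W'|}+O_r(\log^2n)$ for $W'=W$, $W_-$ or $W_+$.
\item[(d)] $\dev{A(W)-A(W_0)}\le C\sqrt{\eps n}+O(\log^2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the subword with $j$ letters before it and $j'$ after it, and let $\Delta$ be its displacement. Its density with respect to the i.i.d.\ law is
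\begin{equation}\label{eq:dens}
\sum_a\pi_j(a)\,\pi_{j'}(a+\Delta)\big/\pi_{2n}(0)\,,
\end{equation}
where the sum is over those $a$ from which the subword stays in the quadrant, and $\pi_{2n}(0)\asymp n^{-3}$. When $j=j'=\lfloor\eps n\rfloor$, the bound in \eqref{eq:GKS} shows that this is bounded, and Stirling's formula makes it a Riemann sum for a continuous function of $\omega$. This proves (a).

The walk is at $a$ at time $j\le n$ with probability at most $C\pi_j(a)(1+|a|)^2$, so its expected distance from the origin is at most $C\sqrt j$. This proves (b) for $W_\pm$. Each unmatched letter of $W_0$ is matched in $W$ with an unmatched letter of $W_\pm$, so (b) holds for $W_0$ too.

Suppose next that $j'\ge n$ and that the subword has length at most $j+1$. Then \eqref{eq:dens} is at most $C(1+|\Delta|^2/(j+1))$, which has bounded second moment. By Cauchy--Schwarz, $\E_n|X|\le C(\E X^2)^{1/2}$ for every function $X$ of this subword. The same holds with $j$ and $j'$ exchanged.

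Cut $W$ at its midpoint, at the ends of $W_0$, and at distances $2^i-1\le n$ from either end. This gives $O(\log n)$ pieces to which the last bound applies. The expected sum of $K$ over the pieces is $O(\log^2n)$. Removing pieces one at a time from the left, we see that $X(W')$ is the sum of $X$ over its pieces, up to an error of expected size $O_r(\log^2n)$. A piece of length $N$ contributes at most $C\kappa\sqrt N$ to $\dev{X(W')}$, and these terms are dominated by a geometric series. This proves (c). Similarly $A(W)-A(W_-)-A(W_0)-A(W_+)$ has expected size $O(\log^2n)$, so (d) follows from (c).
\end{proof}

\section{Sandpile density}\label{sec:density}

Let $\G$ be the $\sigma$-algebra generated by $W_-$, $W_+$ and the cell of $W_0$. Given $\G$, the word $W_0$ is uniform among words with its cell, so
\begin{equation}\label{eq:given}
\E_n[A(W_0)\mid\G]=g(W_0)\,.
\end{equation}

There is a second description of $\G$. Given $M$, follow the tour for $\lfloor\eps n\rfloor$ steps forward from the root and for $\lfloor\eps n\rfloor$ steps backward, revealing at each step whether the edge met belongs to $T$. Let $\mathcal S$ be the set of revealed edges. The map and the revealed information determine $W_\pm$. They also determine the cell of $W_0$: its paired arrows are read from $M$, and its labelled arrows are half-edges of edges in $\mathcal S$. Conversely, gluing recovers $M$ and the revealed information from $\G$. So given $\G$, the tree $T$ is a uniform spanning tree of $M$ conditioned on the states of the edges in $\mathcal S$.

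The next lemma says that this extra conditioning has little effect on the mean level. The martingale step in its proof is the one used by Pemantle and Peres \cite{PP}.

\begin{lemma}\label{lem:cut}
$\displaystyle\lim_{\eps\to0}\limsup_{n\to\infty}n^{-1/2}\,\dev{\,\E_n[A\mid\G]-\E_n[A\mid M]\,}=0$.
\end{lemma}

\begin{proof}
Define the \textit{area\/} of a cycle $\gamma$ of $M$ to be the number of corners on the side away from the root. If a matched pair $\cb\cdots\co$ is at positions $i<i'$, then the tour crosses its fundamental cycle only at times $i$ and $i'$. So the cycle has area $i'-i$. Its length is one plus the number of unmatched letters in the subword between $i$ and $i'$. Fix $r$, and let
\[
F_r=\sum_{\gamma:\ \mathrm{area}(\gamma)\le r}\ \frac1{|\gamma|}\sum_{e\in\gamma}\mathbf 1\{\gamma\setminus e\subset T\}\,.
\]
This is the sum of $1/|\gamma|$ over matched pairs $\cb\cdots\co$ at distance at most $r$, which defines $F_r$ for all words. Both $A_r$ and $F_r$ are sums of bounded terms that depend on at most $r+1$ consecutive letters. We write $A=(A-A_r)+F_r+(A_r-F_r)$ and treat the three terms in turn.

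By Lemmas~\ref{lem:additive} and~\ref{lem:transfer}(c), $\dev{A-A_r}\le C\eps_r\sqrt n+O(\log^2n)$. The same bound holds for its conditional expectations.

The inside of a cycle of area at most $r$ is a connected set of faces of total degree at most $r$. So the number of such cycles through a given edge is bounded in terms of $r$, and changing the state of one edge changes $F_r$ by at most $C_r$. For a uniform spanning tree, the laws conditioned on $e\in T$ and on $e\notin T$ can be coupled so that the two trees differ by one exchange of edges \cite{FM}. This remains true after conditioning on other edges, which amounts to passing to a minor. So each revealed edge changes the conditional expectation of $F_r$ by at most $2C_r$. These changes are martingale increments, and there are at most $2\eps n$ of them. Therefore
\[
\big\|\E_n[F_r\mid\G]-\E_n[F_r\mid M]\big\|_2\le C_r\sqrt{\eps n}\,.
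\]

For the third term, take a connected spanning subgraph with a single cycle $\gamma$. Removing an edge of $\gamma$ gives $|\gamma|$ spanning trees. Their tours agree until they first meet an edge of $\gamma$, so the removed edge is active in exactly one of them. Hence $\E_n[A_r-F_r\mid M]=0$. For the same reason, cycles that avoid $\mathcal S$ contribute zero to $\E_n[A_r-F_r\mid\G]$.

A pair whose cycle meets $\mathcal S$ either lies in $W_-$ or $W_+$, or straddles an end of $W_0$, or lies in $W_0$ and encloses an unmatched letter of $W_0$. All pairs of the first kind have cycles that meet $\mathcal S$. So if $W_0$ has $N_0$ unmatched letters,
\[
\E_n[A_r-F_r\mid\G]=(A_r-F_r)(W_-)+(A_r-F_r)(W_+)+O\big(r(1+N_0)\big)\,.
\]
By Lemma~\ref{lem:transfer}(b,c), this has seminorm at most $C_r\sqrt{\eps n}+O_r(\log^2n)$.

Altogether, the $\limsup$ in the statement is at most $C\eps_r+C_r\sqrt\eps$. Let $\eps\to0$ and then $r\to\infty$.
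\end{proof}

Say that a random variable $X$ is \textit{negligible\/} if
\[
\lim_{\eps\to0}\limsup_{r\to\infty}\limsup_{n\to\infty}n^{-1/2}\dev X=0\,.
\]
Let $N_\hb$ count the letters $\hb$, so that $V=1+N_\hb(W)$. The three variables
\begin{equation}\label{eq:negligible}
\E_n[A\mid M]-g^{(r)}(W_0)\,,\qquad A-A^{(r)}(W_0)\,,\qquad V-N_\hb(W_0)
\end{equation}
are negligible. For the first, Lemma~\ref{lem:cut}, Lemma~\ref{lem:transfer}(d) and \eqref{eq:given} replace $\E_n[A\mid M]$ by $g(W_0)$, and then Lemmas~\ref{lem:cells} and~\ref{lem:transfer}(a) apply. For the second, use Lemmas~\ref{lem:additive} and~\ref{lem:transfer}(a,d). For the third, use Lemma~\ref{lem:transfer}(c).

\begin{proof}[Proof of Theorem~\ref{thm:density} (edge and vertex density)]
Fix $\eps$ and $r$. Under the i.i.d.\ law, $(g^{(r)},N_\hb)(W_0)$ is a sum of bounded i.i.d.\ vectors, one for each full segment, up to a bounded error. Write each of them as its mean, plus a linear function of the displacement of the segment, plus a remainder that is uncorrelated with the displacement. The displacement has covariance $\frac r2\,\mathrm{Id}$ and the vector has variance $O(r)$, so the linear function is bounded uniformly in $r$. By Lemma~\ref{lem:transfer}(b), the sum of the linear parts is negligible.

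By Donsker's theorem, the sum of the remainders divided by $\sqrt n$ converges jointly with the rescaled walk, to a centered Gaussian vector that is independent of the limiting Brownian motion. By Lemma~\ref{lem:transfer}(a) it has the same Gaussian limit under $\P_n$. Its second moment under $\P_n$ is bounded, so its mean tends to $0$.

Let $\mathbf Y=(\E_n[A\mid M],V)$. By \eqref{eq:negligible}, for every $\eta>0$ there is a centered Gaussian law that is within $\eta$, in the L\'evy--Prokhorov metric, of the law of $(\mathbf Y-\E_n\mathbf Y)/\sqrt n$ for all large $n$. So these laws form a Cauchy sequence, and their limit is a centered Gaussian.

By Theorem~\ref{thm:llt} and Jensen's inequality, $\E_n\mathbf Y=(\frac n4,\frac n2)+o(\sqrt n)$, and all moments converge. Since $V$ is a function of $M$, its covariance with $\E_n[A\mid M]$ equals its covariance with $A$. The limiting covariance matrix therefore has entries $\tau^2$, $\Sigma^\circ_{12}$ and $\frac18$ for some $\tau^2$, and Cauchy--Schwarz gives $\tau^2\ge8(\Sigma^\circ_{12})^2$. This proves the statement for $\rho_e$.

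For the vertex density,
\[
\sqrt n\Big(\rho_v-\frac52\Big)=\frac n{2V}\cdot\frac{2(\E_n[A\mid M]-\frac n4)-5(V-\frac n2)}{\sqrt n}\,.
\]
The first factor tends to $1$ in probability. It has bounded moments, because $\P_n[V<n/4]$ is exponentially small by Corollary~\ref{cor:ldp}. The limiting variance of the second factor is $4\tau^2-20\Sigma^\circ_{12}+\frac{25}8=4\tau^2+\frac{15}8+\frac{10}\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density} (conditional law)]
Let $\B$ be generated by $W_\pm$ and the cells of the segments of $W_0$, so that $M$ is $\B$-measurable. Given $\B$, the segments are independent, and each is uniform among words with its cell. So $(A^{(r)}-g^{(r)})(W_0)$ is conditionally a sum of independent, centered, bounded terms. Its conditional variance divided by $n$ tends in probability to $2(1-\eps)\upsilon(r)/r$, by the law of large numbers and Lemma~\ref{lem:transfer}(a).

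Hence, after division by $\sqrt n$, its conditional law given $\B$ converges in probability to the centered Gaussian with this variance. Averaging, the same holds given $M$. By \eqref{eq:negligible}, it differs from $A-\E_n[A\mid M]$ by a negligible variable of mean zero. So the conditional law of $(A-\E_n[A\mid M])/\sqrt n$ given $M$ converges in probability to $N(0,2\upsilon_\infty)$.

The fourth moments are bounded, so the second moments converge. The law of total variance and Theorem~\ref{thm:llt} now give $\Sigma^\circ_{11}=\tau^2+2\upsilon_\infty$. Since $\upsilon_\infty>0$, we have $\tau^2<\Sigma^\circ_{11}$.
\end{proof}

\begin{thebibliography}{GKMW}
\small
\setlength{\itemsep}{0pt}

\bibitem[Ber]{Ber} O.~Bernardi. A characterization of the Tutte polynomial via combinatorial embeddings. \textit{Ann. Comb.} 12 (2008).

\bibitem[BB]{BB} O.~Bernardi and M.~Bousquet-M\'elou. Counting coloured planar maps: differential equations. \textit{Comm. Math. Phys.} 354 (2017). arXiv:1507.02391.

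\bibitem[BCS]{BCS} R.~Bondesan, S.~Caracciolo, and A.~Sportiello. Critical behaviour of spanning forests on random planar graphs. \textit{J. Phys. A} 50 (2017). arXiv:1608.02916.

\bibitem[BC]{BC} M.~Bousquet-M\'elou and J.~Courtiel. Spanning forests in regular planar maps. \textit{J. Combin. Theory Ser. A} 135 (2015). arXiv:1306.4536.

\bibitem[BG]{BG} J.~Bouttier and E.~Guitter. Planar maps and continued fractions. \textit{Comm. Math. Phys.} 309 (2012). arXiv:1007.0419.

\bibitem[CS]{CS} S.~Caracciolo and A.~Sportiello. Spanning forests on random planar lattices. \textit{J. Stat. Phys.} 135 (2009). arXiv:0903.4432.

\bibitem[Cou]{Cou} J.~Courtiel. \textit{Combinatoire du polyn\^ome de Tutte et des cartes planaires}. PhD thesis, Universit\'e de Bordeaux, 2014. arXiv:1411.0737.

\bibitem[Drm]{Drm} M.~Drmota. \textit{Random Trees}. Springer, 2009.

\bibitem[FM]{FM} T.~Feder and M.~Mihail. Balanced matroids. In \textit{Proc. 24th ACM Symposium on Theory of Computing}, 1992.

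\bibitem[GKS]{GKS} R.~K. Guy, C.~Krattenthaler, and B.~E. Sagan. Lattice paths, reflections, \& dimension-changing bijections. \textit{Ars Combin.} 34 (1992).

\bibitem[GKMW]{GKMW} E.~Gwynne, A.~Kassel, J.~Miller, and D.~B. Wilson. Active spanning trees with bending energy on planar maps and SLE-decorated Liouville quantum gravity for $\kappa>8$. \textit{Comm. Math. Phys.} 358 (2018). arXiv:1603.09722.

\bibitem[Mer]{Mer} C.~Merino L\'opez. Chip firing and the Tutte polynomial. \textit{Ann. Comb.} 1 (1997).

\bibitem[Mul]{Mul} R.~C. Mullin. On the enumeration of tree-rooted maps. \textit{Canad. J. Math.} 19 (1967).

\bibitem[PP]{PP} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \textit{Combin. Probab. Comput.} 23 (2014).

\bibitem[She]{She} S.~Sheffield. Quantum gravity and inventory accumulation. \textit{Ann. Probab.} 44 (2016).

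\bibitem[SW]{SW} X.~Sun and D.~B. Wilson. Sandpiles and unicycles on random planar maps. arXiv:1506.08881, 2015.

\bibitem[Tut]{Tut} W.~T. Tutte. A census of planar maps. \textit{Canad. J. Math.} 15 (1963).

\end{thebibliography}

\end{document}
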